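\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Kodaira dimension and symplectic birational equivalence]{Kodaira dimension under symplectic birational equivalence via inert curve classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the numerical Kodaira dimension of every projective manifold
which is symplectically birational to a complete intersection of dimension
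at least three, or to a symplectic manifold whose first Chern class vanishes
on spheres. The proof combines a vanishing theorem for Gromov--Witten
invariants with their deformation invariance.
\end{abstract}
\maketitle

\section{Introduction}
Two symplectic manifolds%
\footnote{All manifolds are closed and connected, of real dimension
$2n\geq 4$. A projective manifold is a smooth projective variety over
$\mathbb{C}$, regarded as a symplectic manifold by a K\"ahler form.}
are called symplectically birational if they are joined by a chain of
blow-ups, blow-downs and deformations of the symplectic form.
A basic question of symplectic birational geometry \cite{LR2} is whether
symplectically birational projective manifolds have the same Kodaira
dimension $\kappa$.
For surfaces, $\kappa$ depends only on the diffeomorphism type \cite{FQ},
but this fails for threefolds \cite{Ras}.
In arbitrary dimension, Koll\'ar and Ruan \cite{Kol,Ruan} showed that
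uniruledness is detected by Gromov--Witten (GW) invariants, and
Hu, Li and Ruan \cite{HLR} showed that it is a symplectic birational
invariant.
Recently Wu \cite{Wu} has studied the behaviour of $\kappa$ under symplectic
deformations of threefolds, through the span of the $K$-negative GW classes.
In higher dimensions one meets flips and unclassified terminal singularities,
whose effect on GW invariants is hard to compute.

Our aim is to answer the question in every dimension, with \emph{no hypothesis}
on the projective manifold $X$, when the other manifold $Z$ belongs to one of
two classes.
The first class consists of the symplectic manifolds whose first Chern class
vanishes on $\pi_2$. It contains all Calabi--Yau manifolds, all aspherical
symplectic manifolds and their products, so every value $0,1,\dots,n$ of
$\kappa$ occurs in it.
The second class consists of the negatively monotone manifolds with $b_2=1$.
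The manifold $Z$ need not be K\"ahler.
The idea is to deform the complex structure of $X$ to an almost complex
structure which is still integrable near the base locus of an adjoint linear
system and is generic elsewhere. No curves have to be counted near the flips
or the singularities.
We do not settle the question for an arbitrary $Z$; see
Remark \ref{rem:final}.

We prove the following.
Let $V(X)\subset H_2(X,\Z)$ be the group of classes whose insertion
annihilates all genus zero GW invariants of nonzero degree.
This group, with the linear form $c_1$ on it, is a symplectic birational
invariant (Proposition \ref{prop:blowup}).
If $X$ is projective and not uniruled, then $V(X)$ contains every class
orthogonal to the divisors which the minimal model program contracts
(Theorem \ref{thm:vanishing}).
Now let $X$ be a projective manifold symplectically birational to $Z$.
If $Z$ is in the first class, then $X$ has a minimal model, and its numerical
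dimension and canonical volume are
\[
\nu(X)=\max\{k\mid c_1(Z)^k\neq 0\text{ in }H^*(Z,\Q)\},\qquad
\vol(X)=\int_Z(-c_1(Z))^n
\]
(Theorem \ref{thm:main}).
In particular, a projective manifold which is symplectically birational to a
Calabi--Yau manifold has $\kappa=0$.
If $Z$ is in the second class, then $X$ is of general type
(Theorem \ref{thm:monotone}).
It follows that $\kappa(X)=\kappa(Z)$ for every smooth complete intersection
$Z$ of dimension at least three (Corollary \ref{cor:ci}).

In Section \ref{sec:inert} we define $V(X)$ and prove its invariance.
Section \ref{sec:divisors} collects the facts on the canonical divisor that we
need.
The vanishing theorem is proved in Section \ref{sec:vanishing}, and the main
theorems in Section \ref{sec:main}.
Examples are given in Section \ref{sec:examples}.
Appendix \ref{sec:relative} contains the proof of a lemma on relative GW
invariants, which follows the method of \cite{MP,HLR}.

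\section{Birational invariance of inert classes}\label{sec:inert}
Let $(X,\omega)$ be a symplectic manifold and put $K_X=-c_1(X)$.
Cohomology has rational coefficients unless stated otherwise, and we identify
a homology class with its Poincar\'e dual.
We denote by
$\langle\tau_{a_1}\alpha_1,\dots,\tau_{a_k}\alpha_k\rangle^X_\beta$
the connected genus zero descendant GW invariant of class
$\beta\in H_2(X,\Z)$.
We use symplectic GW theory in the same form as \cite{HLR}.
The invariants are unchanged by deformations of $\omega$ and can be computed
with any tame almost complex structure $J$.
An invariant vanishes if one insertion is represented by a cycle which meets
no $J$-holomorphic stable map of class $\beta$.
If the moduli space is regular, the invariant is an ordinary integral.
We also use the degeneration formula, which is recalled below.

\begin{definition}\label{def:birational}
Two symplectic manifolds are \emph{symplectically birational} if they are
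joined by a finite chain of symplectomorphisms, deformations of the symplectic
form, blow-ups along closed connected symplectic submanifolds of real
codimension at least four, and inverses of such blow-ups.%
\footnote{Birationally cobordant manifolds in the sense of \cite{HLR} are
symplectically birational by \cite{GS}. So are birational projective
manifolds, by the weak factorization theorem \cite{AKMW}.}
\end{definition}

\begin{definition}
A class $\gamma\in H^*(X)$ is \emph{inert} if
\[
\langle\gamma,\tau_{a_1}\alpha_1,\dots,\tau_{a_k}\alpha_k\rangle^X_\beta=0
\]
for all $\beta\neq0$, $k\geq0$, $a_i\geq 0$ and $\alpha_i\in H^*(X)$.
We write $V(X)$ for the subgroup of inert classes in $H_2(X,\Z)$.
\end{definition}

\begin{lemma}\label{lem:minimal}
Suppose that $K_X.\beta\geq0$ for every spherical class $\beta$ of positive
area. Then the point class is inert and $V(X)=H_2(X,\Z)$.
\end{lemma}

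\begin{proof}
For a generic $J$, the simple $J$-spheres of class $\beta$ with one marked
point form a manifold of real dimension $2n-4-2K_X.\beta\leq 2n-4$
\cite[Ch.~3]{MS}. Hence a generic cycle of dimension $0$ or $2$ meets no
nonconstant $J$-sphere.
\end{proof}

Let $\iota:S\hookrightarrow X$ be a closed connected symplectic submanifold
of real codimension $2r\geq2$, with normal bundle $N$.
Let $b:\tX\to X$ be the blow-up along $S$ and $E=\PP(N)$ the exceptional
divisor. For $r=1$ this means $\tX=X$ and $E=S$.
For $r\geq 2$, let $\ell$ be the class of a line in a fiber of $E\to S$. Then
\begin{equation}\label{eq:blowup}
H_2(\tX,\Z)=H_2(X,\Z)\oplus\Z\ell,\quad
K_{\tX}=b^*K_X+(r-1)E,\quad
[\omega_{\tX}]=b^*[\omega]-tE,
\end{equation}
where $t>0$ and the first summand consists of the classes orthogonal to $E$.

\begin{proposition}\label{prop:blowup}
Let $r\geq2$. The point class of $\tX$ is inert if and only if that of $X$ is.
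Every class in $V(\tX)$ is orthogonal to $E$, and $b_*$ restricts to an
isomorphism $V(\tX)\cong V(X)$.
\end{proposition}

We first recall the degeneration formula \cite{LR1,HLR}; see \cite{Li} for
the algebraic case.
The bundle $Q=\PP(N\oplus\mathbb{C})$ over $S$ contains $S$ as the zero
section and $E$ as the divisor at infinity, and $X$ degenerates to
$\tX\cup_EQ$.
An insertion $\alpha\in H^*(X)$ may be lifted to $b^*\alpha$ on $\tX$ and the
pull-back of $\alpha|_S$ on $Q$.
An insertion $\iota_*\theta$ may instead be lifted to $0$ on $\tX$ and the
push-forward of $\theta$ by the zero section on $Q$.
A genus zero invariant of $X$ of class $\beta$ is then a finite sum over
bipartite trees.
Each vertex carries a connected relative invariant of $(\tX,E)$ or of $(Q,E)$.
The insertions are distributed over the vertices, and the images in $X$ of the
classes of the vertices add up to $\beta$.
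Each edge carries a contact order and the diagonal class of $E$.
The weight of a tree is the product of its contact orders divided by the order
of its automorphism group.

Near $S$, we choose $J$ to be the structure on $N$ defined by a compatible
almost complex structure on $S$ and a Hermitian connection.
For a small blow-up it induces tame structures on $\tX$ and $Q$ for which $b$
and $Q\to S$ are pseudoholomorphic.

\begin{lemma}\label{lem:relative}
Let $r\geq1$, and let $\gamma\in H^*(X)$ be an inert class with $\gamma|_S=0$.
Then the connected genus zero relative invariants
\begin{equation}\label{eq:relative}
\big\langle b^*\gamma,\tau_{a_1}b^*\alpha_1,\dots,\tau_{a_k}b^*\alpha_k
\,\big|\,(\mu_1,\delta_1),\dots,(\mu_s,\delta_s)
\big\rangle^{\tX,E}_{\tilde\beta}
\end{equation}
vanish for all $\tilde\beta\neq0$, all $\alpha_i\in H^*(X)$, all contact
orders $\mu_i$ and all $\delta_i\in H^*(E)$.
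\end{lemma}

The proof is given in Appendix \ref{sec:relative}.

\begin{proof}[Proof of Proposition \ref{prop:blowup}]
Let $\gamma$ be a homology class of $X$ of dimension $0$ or $2$.
Its dual restricts to zero on $S$ for dimensional reasons, and so
$b^*\gamma|_E=0$.
We claim that $\gamma$ is inert if and only if $b^*\gamma$ is.

Suppose that $b^*\gamma$ is inert. By Lemma \ref{lem:relative} applied to
$E\subset\tX$, the invariants \eqref{eq:relative} vanish.
Apply the degeneration formula to an invariant of $X$ of class $\beta\neq0$
containing $\gamma$.
The insertion $\gamma$ must lie on a vertex of type $\tX$.
If that vertex had class zero, it would have no edges, so it would be the
whole tree and $\beta=0$.
Hence every term has a factor \eqref{eq:relative}, and $\gamma$ is inert.

Suppose that $\gamma$ is inert. By Lemma \ref{lem:relative} applied to
$S\subset X$, the invariants \eqref{eq:relative} vanish again.
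The space $H^*(\tX)$ is spanned by $b^*H^*(X)$ and by push-forwards from $E$.
Degenerate $\tX$ along $E$, and place the insertions of the second kind on the
$\PP^1$-bundle. As before, every term has a factor \eqref{eq:relative}.
This proves the claim.

It remains to show that $\tilde\gamma.E=0$ for $\tilde\gamma\in V(\tX)$.
As $b$ is pseudoholomorphic, the curves of class $\ell$ are the lines in the
fibers of $E$.
They are regular, because along such a line the linearized operator is
triangular, with diagonal blocks acting on $T\PP^{r-1}$, a trivial bundle and
$\mathcal{O}(-1)$.
The two-pointed moduli space maps with degree one onto $E\times_SE$. Therefore
\[
0=\langle\tilde\gamma,(-E)^{r-1}\rangle^{\tX}_\ell=\tilde\gamma.E~.
\]
The proposition now follows from \eqref{eq:blowup}.
\end{proof}

\begin{remark}
The statement on the point class is the theorem of Hu--Li--Ruan \cite{HLR}.
Wu and Zhou \cite[\S5]{WZ} transport a related object, a constant quantum
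ideal spanned by a point and a curve class, through blow-ups of rationally
connected threefolds. Their tool is Iritani's decomposition theorem
\cite{Iri}.
\end{remark}

\section{Contractible divisors}\label{sec:divisors}
In this section we recall some birational geometry; see \cite{KM,Nak}.
Let $X$ be a projective manifold with $K_X$ pseudoeffective, and let $A$ be an
ample divisor.

For a big $\Q$-divisor $D$ and a prime divisor $\Gamma$, let
$\sigma_\Gamma(D)$ be the infimum of the multiplicities along $\Gamma$ of the
effective $\Q$-divisors numerically equivalent to $D$.
As $\epsilon$ decreases to $0$, the number $\sigma_\Gamma(K_X+\epsilon A)$
increases to a limit $\sigma_\Gamma(K_X)$ which does not depend on $A$.
The limit is positive for only finitely many $\Gamma$
\cite[Ch.~III, \S1]{Nak}. We call these divisors \emph{contractible}, and
denote the span of their classes by
\[
W(X)\subset H^2(X,\Q)~.
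\]

\begin{lemma}\label{lem:contractible}
\begin{enumerate}
\item[(a)] For any rational $\epsilon>0$, every prime divisor in the stable
base locus of $K_X+\epsilon A$ is contractible.
\item[(b)] There is a birational contraction $\phi:X\dashrightarrow Y$ to a
$\Q$-factorial terminal projective variety which contracts all contractible
divisors.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a divisor $\Gamma$ lies in the restricted base locus of the big
divisor $K_X+\frac{\epsilon}{2}A$. By \cite[Proposition 2.8]{ELMNP}, this is
equivalent to $\sigma_\Gamma(K_X+\frac\epsilon2A)>0$.

(b) Take $\epsilon$ so small that $\sigma_\Gamma(K_X+\epsilon A)>0$ for all
contractible $\Gamma$.
By \cite{BCHM}, the $(K_X+\epsilon A)$-minimal model program with scaling of
$A$ ends with a model $Y$ on which $K_Y+\epsilon\phi_*A$ is nef.
Every step is $K$-negative, so $Y$ is terminal.
On a common resolution, the pull-back of $K_X+\epsilon A$ is the sum of a nef
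divisor and an effective divisor which is exceptional over $Y$.
Hence $\sigma_\Gamma(K_X+\epsilon A)=0$ whenever $\phi$ does not contract
$\Gamma$.
\end{proof}

\section{Inert classes of projective manifolds}\label{sec:vanishing}

\begin{theorem}\label{thm:vanishing}
Let $X$ be a projective manifold with $K_X$ pseudoeffective.
Then the point class is inert, and so is every $\gamma\in H_2(X,\Z)$ which is
orthogonal to $W(X)$.
Consequently, a class in $H^2(X,\R)$ which vanishes on $V(X)$ belongs to
$W(X)\otimes\R$.
\end{theorem}

By the deformation invariance, we may take a K\"ahler form in the class of an
ample divisor $A$. Let $J_0$ be the complex structure of $X$.
Fix an integer $d>0$ and a rational number $0<\epsilon<1/d$.
Let $B$ be the stable base locus of the big divisor $K_X+\epsilon A$, and let
$U$ be a closed neighbourhood of $B$.

\begin{lemma}\label{lem:positive}
Let $J$ be an almost complex structure which equals $J_0$ on $U$ and is
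sufficiently $C^\infty$-close to $J_0$.
If $u:\PP^1\to X$ is a $J$-holomorphic map with $A.[u]\leq d$ whose image is
not contained in $B$, then $K_X.[u]\geq0$.
\end{lemma}

\begin{proof}
Choose $m$ such that $B$ is the base locus of $|m(K_X+\epsilon A)|$.
Resolve the base ideal by a sequence of blow-ups $\rho:X'\to X$ with smooth
centers over $B$. Then
\[
m\,\rho^*(K_X+\epsilon A)\sim M+G~,
\]
where $M$ is base point free and $G$ is effective and supported on
$\rho^{-1}(B)$.
There is also an effective $\Q$-divisor $G'$ supported on $\rho^{-1}(B)$ such
that $A'=\rho^*A-G'$ is ample.
Since $J=J_0$ near $B$, it lifts to an almost complex structure $J'$ on $X'$,
and $J'$ converges to the complex structure of $X'$ as $J\to J_0$.

The map $u$ is holomorphic in the usual sense on the preimage of the interior
of $U$.
If the compact set $u^{-1}(B)$ were infinite, it would contain a connected
component of this preimage. That component would be open and closed in
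$\PP^1$, so the image of $u$ would lie in $B$.
Thus $u^{-1}(B)$ is finite, and $u$ lifts to a $J'$-holomorphic map
$u':\PP^1\to X'$.
The lift meets $G$ and $G'$ at finitely many points, near which $J'$ is
integrable. Therefore
\begin{equation}\label{eq:positive}
G.[u']\geq0,\qquad A'.[u']\leq A.[u]\leq d~.
\end{equation}

We claim that $M.[u']\geq0$ if $J$ is close enough to $J_0$.
Otherwise there are $J_i\to J_0$ and lifts $u_i'$ with $M.[u_i']<0$.
For large $i$, the structure $J_i'$ is tamed by a fixed K\"ahler form in the
class $A'$, and the areas of the $u_i'$ are bounded by \eqref{eq:positive}.
By Gromov compactness \cite[Ch.~5]{MS}, some $[u_i']$ is the class of a
holomorphic stable map to $X'$. This is impossible because $M$ is nef.

It follows that $(K_X+\epsilon A).[u]\geq0$. So the integer $K_X.[u]$ is at
least $-\epsilon d>-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
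Let $\beta\neq0$ and $d=A.\beta$. We may assume $d>0$, since otherwise there
are no stable maps of class $\beta$. Take $\epsilon$ and $B$ as above.
By duality,
\[
H_2(X,X\setminus B;\Z)\cong H^{2n-2}(B,\Z)
\]
is freely generated by the divisorial components of $B$, and the map from
$H_2(X,\Z)$ to this group records the intersection numbers with them.
These components are contractible by Lemma \ref{lem:contractible}(a).
Hence $\gamma$ comes from $H_2(X\setminus B,\Z)$, and it is represented by a
smooth map $g:\Sigma\to X\setminus B$ from a closed oriented surface.
For the point class, let $\Sigma$ be a point.
Choose $U$ disjoint from $g(\Sigma)$.

Take $J$ as in Lemma \ref{lem:positive}, generic among the tame structures
which equal $J_0$ on $U$.
A simple $J$-sphere which is not contained in $U$ has an injective point in
the open set where $J$ is generic, so it is regular \cite[\S3.2]{MS}.
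If its area is at most $d$, then $K_X.[u]\geq0$.
Thus the one-pointed moduli spaces of these spheres are manifolds of real
dimension at most $2n-4$.
By Sard's theorem, a small perturbation of $g$ inside $X\setminus U$ avoids
their images. It also avoids the spheres contained in $U$.

The image of a stable map of class $\beta$ is a union of simple spheres of area
at most $d$. So no such map meets $g(\Sigma)$, and all invariants of class
$\beta$ containing $\gamma$ vanish.
The last statement follows by taking annihilators.
\end{proof}

\begin{remark}
Keeping a divisor pseudoholomorphic while perturbing $J$ elsewhere is a
standard device (see e.g. \cite{CM}). Here it is applied to a base locus,
which may have any codimension and any singularities.
\end{remark}

\section{Formula for the numerical dimension and the volume}\label{sec:main}
\subsection{}
A minimal model of a projective manifold $X$ is a $\Q$-factorial terminal
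projective variety $Y$, birational to $X$, such that $K_Y$ is nef.
When it exists, the numerical dimension $\nu(X)$ is the largest $k$ for which
$K_Y^k$ is not numerically trivial, and $\vol(X)=K_Y^n$.

\begin{lemma}\label{lem:psef}
Let $X$ be a projective manifold which is symplectically birational to a
symplectic manifold $Z$.
If the point class of $Z$ is inert, then $K_X$ is pseudoeffective.
\end{lemma}

\begin{proof}
The point class of $X$ is inert by Proposition \ref{prop:blowup}.
A uniruled projective manifold has a nonzero genus zero GW invariant of nonzero
degree with a point insertion \cite{Kol,Ruan}.
So $X$ is not uniruled, and $K_X$ is pseudoeffective by \cite{BDPP}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $Z$ be a symplectic manifold such that $c_1(Z)$ vanishes on $\pi_2(Z)$.
Let $X$ be any projective manifold which is symplectically birational to $Z$.
Then $X$ has a minimal model, and
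\[
\nu(X)=\max\{k\mid K_Z^k\neq0\text{ in }H^{2k}(Z,\Q)\},\qquad
\vol(X)=\int_ZK_Z^n~.
\]
In particular, $\kappa(X)=0$ if $c_1(Z)$ is a torsion class, and $X$ is of
general type if and only if $c_1(Z)^n\neq0$.
\end{theorem}

\begin{proof}
Call a class in $H^2(T,\Q)$ aspherical if it is pulled back by the classifying
map $T\to B\pi_1(T)$. By Hopf's theorem, $K_Z$ is aspherical.
A blow-down $b$ induces an isomorphism of fundamental groups, so $b^*$ is a
bijection on aspherical classes.
Transporting $K_Z$ along the chain from $Z$ to $X$, we obtain an aspherical
class $P\in H^2(X,\Q)$.
Since each $b$ has degree one, $b^*$ is injective, and we have
\begin{equation}\label{eq:powers}
P^k\neq0\iff K_Z^k\neq0,\qquad \int_XP^n=\int_ZK_Z^n~.
\end{equation}

By Proposition \ref{prop:blowup} and \eqref{eq:blowup}, the chain induces an
isomorphism $V(X)\cong V(Z)$ under which both $K_X$ and $P$ correspond to
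$K_Z$. So $K_X-P$ vanishes on $V(X)$.
By Lemmas \ref{lem:minimal} and \ref{lem:psef}, $K_X$ is pseudoeffective.
Theorem \ref{thm:vanishing} now gives
\begin{equation}\label{eq:decomposition}
K_X=P+F\quad\text{in }H^2(X,\Q)~,
\end{equation}
where $F$ is a rational linear combination of contractible divisors.

Let $\phi:X\dashrightarrow Y$ be as in Lemma \ref{lem:contractible}(b), and let
$p:\hat X\to X$ and $q:\hat X\to Y$ be a common resolution.
A resolution of a variety with log terminal singularities induces an
isomorphism of fundamental groups \cite[Theorem 1.1]{Tak}.
Hence $p^*P=q^*P_Y$ for an aspherical class $P_Y\in H^2(Y,\Q)$.
The $\Q$-divisor
\[
\Delta=p^*K_X-q^*K_Y-p^*F
\]
is $q$-exceptional, because $\phi$ is a birational contraction which contracts
$F$.
By \eqref{eq:decomposition} its class is $q^*(P_Y-K_Y)$, so it is numerically
trivial over $Y$.
The negativity lemma \cite[Lemma 3.39]{KM} gives $\Delta=0$. Therefore
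\begin{equation}\label{eq:pullback}
q^*K_Y=q^*P_Y=p^*P~.
\end{equation}

Every curve in $Y$ is the image of a curve in $\hat X$, so $K_Y$ and $P_Y$ have
the same degree on it.
As $P_Y$ is aspherical, $K_Y$ has degree zero on every rational curve.
By the cone theorem \cite[Theorem 3.7]{KM}, $K_Y$ is nef. Thus $Y$ is a minimal
model.

By \eqref{eq:pullback}, $P$ is nef and has the same numerical dimension and top
self-intersection as $K_Y$.
The class $P^k$ is a limit of powers of K\"ahler classes, so it is represented
by a closed positive current. Hence it is zero in cohomology exactly when
$P^k.A^{n-k}=0$ for an ample $A$.
The two formulas now follow from \eqref{eq:powers}.
Finally, a minimal model with numerically trivial canonical divisor has
$\kappa=0$ \cite{Kaw}, and $X$ is of general type if and only if $\vol(X)>0$.
\end{proof}

\subsection{}
We now turn to manifolds whose canonical class is positive on spheres.

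\begin{theorem}\label{thm:monotone}
Let $(Z,\omega_Z)$ be a symplectic manifold with $K_Z=\lambda[\omega_Z]$,
$\lambda>0$.
Let $X$ be any projective manifold which is symplectically birational to $Z$.
Assume one of the following.
\begin{enumerate}
\item[(a)] $b_2(Z)=1$.
\item[(b)] The chain from $(Z,\omega_Z)$ to $(X,\omega_X)$ consists only of
blow-ups, blow-downs and symplectomorphisms.
\end{enumerate}
Then $X$ is of general type.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:minimal} and \ref{lem:psef}, we have $V(Z)=H_2(Z,\Z)$, and
$K_X$ is pseudoeffective.
Let $\phi:X\dashrightarrow Y$ be as in Lemma \ref{lem:contractible}(b).
The push-forward $\phi_*$ on numerical classes annihilates $W(X)$ and takes
ample classes to big classes.
As $Y$ is terminal, it is enough to prove that $K_Y$ is big.

(a) By Proposition \ref{prop:blowup}, $V(X)$ has rank one and $K_X$ does not
vanish on it.
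Its annihilator is a hyperplane in $H^2(X,\Q)$, which is contained in $W(X)$ by
Theorem \ref{thm:vanishing}.
An ample class $A$ is not in $W(X)$, since $\phi_*A\neq0$.
So $W(X)$ equals this hyperplane, and $K_X\in sA+W(X)$ for some $s\neq0$.
Then $K_Y\equiv s\,\phi_*A$. Since $K_Y$ is pseudoeffective, $s>0$ and $K_Y$ is
big.

(b) By Proposition \ref{prop:blowup} and \eqref{eq:blowup}, the class
$K_X-\lambda[\omega_X]$ vanishes on $V(X)$. So it lies in $W(X)\otimes\R$.
In particular the K\"ahler class $[\omega_X]$ is the class of an ample
$\R$-divisor, and $K_Y\equiv\lambda\,\phi_*[\omega_X]$ is big.
\end{proof}

\section{Complete intersections and other examples}\label{sec:examples}

\begin{corollary}\label{cor:ci}
Let $Z\subset\PP^N$ be a smooth complete intersection of dimension $n\geq3$.
Every projective manifold $X$ which is symplectically birational to $Z$ has
$\kappa(X)=\kappa(Z)$.
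\end{corollary}

\begin{proof}
We have $b_2(Z)=1$ by the Lefschetz theorem.
If $K_Z$ is ample or trivial, apply Theorem \ref{thm:monotone} or Theorem
\ref{thm:main}.
If $Z$ is Fano, its point class is not inert \cite{Kol,Ruan}. Then neither is
that of $X$, and $K_X$ is not pseudoeffective by Theorem \ref{thm:vanishing}.
\end{proof}

\begin{corollary}\label{cor:hypersurfaces}
If two projective manifolds with nef canonical divisors are symplectically
birational, then there is an isomorphism of their groups $H_2(-,\Z)$ which
preserves $c_1$.
In particular, for $n\geq3$, smooth hypersurfaces in $\PP^{n+1}$ of different
degrees $d,d'\geq n+2$ are not symplectically birational.
\end{corollary}

\begin{proof}
If $K_X$ is nef, then $W(X)=0$, and $V(X)=H_2(X,\Z)$ by Theorem
\ref{thm:vanishing}. Now apply Proposition \ref{prop:blowup}.
For a hypersurface of degree $d$, the image of $c_1:H_2\to\Z$ is $(d-n-2)\Z$.
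\end{proof}

Table \ref{tab:examples} lists some cases of the two theorems.
In it, $T$ is a symplectic manifold with $c_1=0$ and the $C_i$ are curves of
genus at least two.

\begin{table}[ht]
\begin{tabular}{|l|c|c|}\hline
$Z$ & $\nu(X)$ & Theorem\\\hline
Calabi--Yau or hyperk\"ahler manifold & $0$ & \ref{thm:main}\\
$T\times C_1\times\dots\times C_k$ & $k$ & \ref{thm:main}\\
compact quotient of a bounded symmetric domain & $n$ & \ref{thm:main}\\
smooth ample divisor in an abelian variety & $n$ & \ref{thm:main}\\
complete intersection with $K_Z$ ample, $n\geq3$ & $n$ & \ref{thm:monotone}\\
\hline
\end{tabular}
\medskip
\caption{The numerical dimension of a projective manifold $X$ which is
symplectically birational to $Z$.}
\label{tab:examples}
\end{table}

\begin{remark}\label{rem:final}
\begin{enumerate}
\item[(a)]
For $0<\nu(X)<n$, Theorem \ref{thm:main} computes the numerical dimension.
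This equals $\kappa(X)$ when abundance holds for $X$.
We have used abundance only in the case $\nu=0$.

\item[(b)]
We do not know whether $V(X)$ is always equal to the orthogonal complement of
$W(X)$ when $K_X$ is pseudoeffective.
Theorem \ref{thm:vanishing} gives one inclusion.
The other asks for nonzero GW invariants attached to the contractible divisors,
including those which are contracted only after flips.
The hypotheses on $Z$ in Section \ref{sec:main} allow us to do without it.
For two arbitrary projective manifolds, our argument does not prove the
invariance of $\kappa$.
\end{enumerate}
\end{remark}

\appendix
\section{Relative invariants with an inert insertion}\label{sec:relative}
We prove Lemma \ref{lem:relative}.
The argument is the triangularity of the absolute/relative correspondence of
Maulik--Pandharipande \cite{MP} and Hu--Li--Ruan \cite{HLR}, applied to a
minimal nonzero invariant.

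For a curve class on $\tX$ or on $Q$, let $|\cdot|$ denote the $\omega$-area of
its image in $X$.
By our choice of $J$, a class which carries a relative stable map has
$|\cdot|\geq0$.
On $Q$, equality holds only for multiples of the class of a line in a fiber.
On $\tX$, equality holds only for the zero class, because
$E.\tilde\beta=\sum\mu_i\geq0$ while $E.\ell<0$.
By Gromov compactness and \eqref{eq:blowup}, there are only finitely many such
classes on $\tX$ with bounded $|\tilde\beta|$.

Let $h$ be the relative hyperplane class of $E\to S$.
Then $H^*(E)$ is spanned by the classes $\theta h^j$ with $\theta\in H^*(S)$
homogeneous and $0\leq j\leq r-1$. We give $\theta h^j$ the weight
$\deg\theta$.

Consider a vertex of type $Q$ in a fiber class. Suppose that it has one edge,
of contact order $\mu$, and insertions $\tau_{m_i}\iota_*\theta_i$ $(i\in I)$.
All its marked points have the same image in $S$.
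So its push-forward to $E$ by the evaluation at the relative point is
$\pm\xi\prod_{i\in I}\theta_i$, for a class $\xi\in H^{2e}(E)$ which does not
depend on the $\theta_i$. A dimension count gives
\begin{equation}\label{eq:degree}
e=1-r\mu+\sum_{i\in I}(m_i+r-1)~.
\end{equation}
We need two cases.
\begin{enumerate}
\item[(i)]
If $I=\emptyset$, then $\xi=0$ unless $r=\mu=1$, and in that case $\xi=1$.
\item[(ii)]
If there is one insertion $\tau_m\iota_*\theta$, then $e=m-r(\mu-1)$.
For $e<0$ we have $\xi=0$. For $e\geq r$, all terms of $\xi$ have positive
weight. For $0\leq e\leq r-1$, the weight zero term of $\xi$ is $c\,h^e$, where
\[
c=\big\langle\tau_m[pt]\,\big|\,(\mu,h^{r-1-e})\big\rangle^{\PP^r,\PP^{r-1}}_\mu
=\frac{1}{\mu^{e+1}\,((\mu-1)!)^r}\neq0
\]
by \cite[\S7]{HLR}.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:relative}]
By linearity we may assume that $\delta_i=\theta_ih^{j_i}$ in
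\eqref{eq:relative}.
Call the $i$-th relative marking free if $r=\mu_i=1$ and $\deg\theta_i=0$; in
this case we take $\theta_i=1$.
Let $w=\sum\deg\theta_i$, and let $l$ be the number of markings which are not
free.

Suppose that some invariant \eqref{eq:relative} with $\tilde\beta\neq0$ is
nonzero. Choose one, say $R$, for which
\[
(|\tilde\beta|,\ k,\ -w,\ l)
\]
is lexicographically minimal.
This is possible: for bounded $|\tilde\beta|$ there are finitely many classes,
so $\sum\mu_i$ and $w$ are bounded.
Number the markings so that the first $l$ are not free, put
$m_i=r(\mu_i-1)+j_i$, and consider
\[
R'=\big\langle\gamma,\tau_{a_1}\alpha_1,\dots,\tau_{a_k}\alpha_k,
\tau_{m_1}\iota_*\theta_1,\dots,\tau_{m_l}\iota_*\theta_l
\big\rangle^X_{b_*\tilde\beta}~.
\]
Since $b_*\tilde\beta\neq0$ and $\gamma$ is inert, $R'=0$.
We compute $R'$ by the degeneration formula, placing the last $l$ insertions on
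$Q$.

Take a tree with a nonzero contribution.
As $\gamma|_S=0$, the insertion $\gamma$ lies on a vertex $v$ of type $\tX$.
The class of $v$ is nonzero, since otherwise $v$ would be the whole tree and
the total class would be zero.
By the minimality of $|\tilde\beta|$, the vertex $v$ accounts for all the area.
So there is no other vertex of type $\tX$, and each vertex of type $Q$ has a
fiber class and is joined to $v$ by a single edge.
By the minimality of $k$, all the insertions $\tau_{a_i}\alpha_i$ lie on $v$.

The classes which the vertices of type $Q$ feed into $v$ have total weight at
least $w$. By the maximality of $w$, only their terms of total weight exactly
$w$ contribute.
By (i), the vertices without insertions give only free markings.
If some vertex carried two or more of the last $l$ insertions, then $v$ would
have fewer than $l$ markings which are not free. This is excluded by the
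minimality of $l$.

Hence each $\tau_{m_i}\iota_*\theta_i$ lies on its own vertex.
By (ii), this vertex has contact order $\mu_i$ and contributes a nonzero
multiple of $\theta_ih^{j_i}$.
If $r\geq2$, there are no other vertices. The class of $v$ then has the same
image in $X$ and the same intersection number with $E$ as $\tilde\beta$, so it
equals $\tilde\beta$.
If $r=1$, the class of $v$ is $\tilde\beta$, and $E.\tilde\beta$ determines the
number of free markings.
In both cases a single tree contributes, and $R'$ is a nonzero multiple of $R$.
This contradicts $R'=0$.
\end{proof}

\end{document}
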